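\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}_J^{\mathbb{C}}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\pre}{\preccurlyeq}
\DeclareMathOperator{\Norm}{Norm}
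\DeclareMathOperator{\Cham}{Cham}
\DeclareMathOperator{\Sep}{Sep}

\begin{document}

\title[A lattice of cosets and normaliser quotients]{A lattice of cosets and the $K(\pi,1)$ theorem \\ for normaliser quotients of Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,S)$ be a finite Coxeter system with Artin--Tits group $A$, and let $J\subseteq S$. Garnier, Heng, Licata and Yacobi proved that the complexified complement of the $J$-restricted Coxeter arrangement, divided by $\Norm_W(W_J)/W_J$, is a $K(\pi,1)$ space for $\Norm_A(A_J)/A_J$. We give a short proof which needs only the classical lattice order of $A$ and the nerve theorem. The cosets of standard parabolic subgroups whose stabiliser is $A_J$ form a lattice, and we write down the universal cover in terms of this lattice. The argument uses no groupoids and no prior description of the normaliser, and it proves asphericity along the way.
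\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
Let $(W,S)$ be a finite Coxeter system, acting on its reflection representation $\Theta$ with set of reflecting hyperplanes $\cH$. Let $\pi:A\to W$ be the projection from the Artin--Tits group, and let $P$ be its kernel. By theorems of Brieskorn \cite{Bri} and Deligne \cite{Del}, the complexified complement of $\cH$ is a $K(\pi,1)$ space for $P$, and its quotient by $W$ is one for $A$. This paper concerns the version of these theorems relative to a subset $J\subseteq S$.

\subsubsection{Normaliser quotients}
The standard parabolic subgroups $W_J\subseteq W$ and $A_J\subseteq A$ give groups
\[
N(W,J)\coloneqq\Norm_W(W_J)/W_J,\qquad N(A,J)\coloneqq\Norm_A(A_J)/A_J.
\]
Let $N(P,J)\subseteq N(A,J)$ consist of the cosets that meet $P$. Since $\pi(A_J)=W_J$, the map $\pi$ induces a homomorphism $\opi:N(A,J)\to N(W,J)$ with kernel $N(P,J)$. It is onto (see Lemma \ref{lem:action}), so we have an exact sequence
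\begin{equation}\label{eq:alg}
1\to N(P,J)\to N(A,J)\xrightarrow{\opi}N(W,J)\to 1.
\end{equation}

\subsubsection{The restricted arrangement}
Let $\Theta_J$ be the fixed space of $W_J$. As $W$ is finite, this is also the Tits cone intersection of Iyama and Wemyss \cite{IW}. Set
\[
\cH^J\coloneqq\{H\cap\Theta_J\mid H\in\cH,\ \Theta_J\not\subseteq H\},\qquad
\X\coloneqq(\Theta_J\otimes\CC)\setminus\bigcup_{H\in\cH^J}H\otimes\CC.
\]
The finite group $N(W,J)$ acts freely on $\X$, so each base point $z_0\in\X$ gives an exact sequence
\begin{equation}\label{eq:top}
1\to\pi_1(\X,z_0)\to\pi_1(\X/N(W,J),z_0)\to N(W,J)\to 1.
\end{equation}

\subsection{Main results}
We give a new proof of the $K(\pi,1)$ theorem of Garnier, Heng, Licata and Yacobi.

\begin{Theorem}[{\cite[Theorem 1.8]{GHLY}}]\label{thm:main}
For every finite Coxeter system $(W,S)$, every $J\subseteq S$ and every $z_0\in\X$, there is an isomorphism between \eqref{eq:alg} and \eqref{eq:top} which is the identity on $N(W,J)$. Furthermore, $\X/N(W,J)$ is a $K(\pi,1)$ space for $N(A,J)$, and $\X$ is a $K(\pi,1)$ space for $N(P,J)$.
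\end{Theorem}

\subsubsection{The method}
The chambers of $\cH^J$ correspond to the cosets $wW_K$, for $K\subseteq S$, whose stabiliser in $W$ is $W_J$. We make the same definition in $A$, and let $\cL$ be the set of cosets $gA_K$ whose stabiliser is $A_J$. The group $N(A,J)$ acts freely on $\cL$ by construction. In Section \ref{sec:lattice} we show that $\cL$ is a lattice, and that each interval $[c,c\Delta]$ is a copy of the poset of chambers of $\cH^J$; here $\Delta$ is the Garside element.

A point $z=x+iy$ of $\X$ determines two chambers, those containing $x+\varepsilon y$ and $-x+\varepsilon y$ for small $\varepsilon>0$. In Section \ref{sec:cover} we form a covering space of $\X$ by recording, together with $z$, lifts $a\le b\le a\Delta$ of these two chambers to $\cL$. A short computation with meets shows that this space is contractible. All assertions of the theorem follow from this one fact.

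\subsubsection{Relation to earlier work}
The proof in \cite{GHLY} compares the Deligne groupoid of $\cH^J$ with the reduced ribbon groupoid. It draws on the wall-crossing formulae of \cite{IW}, on results of Brink and Howlett \cite{BH}, on Godelle's decomposition of $\Norm_A(A_J)$ and his relations between ribbons \cite{God1,God2}, on van der Lek's description of the fundamental groupoid \cite{vdL}, and on Deligne's asphericity theorem. None of these is used here. Our inputs are the textbook facts in Section \ref{sec:background} and the nerve theorem. The other results of \cite{GHLY}, which concern the Brink--Howlett groupoid of an arbitrary Coxeter group, are neither needed nor reproved.

Two further results are close to Theorem \ref{thm:main}. Davis and Huang \cite{DH} use Deligne groupoids to identify normalisers of irreducible parabolic subgroups, in the fundamental group of a complexified simplicial arrangement, with fundamental groups of boundary faces of a compactification. August and Wemyss \cite{AW} prove the asphericity of $\X$ in types $ADE$ by means of stability conditions.

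Several of our ingredients have known antecedents. Ribbons come from the work of Paris \cite{Par} and Godelle \cite{God1}. Lemma \ref{lem:ribbons} is a form of results found there and in \cite{God2,DM,Cum}, and its first part is the usual convexity argument for positive conjugates \cite{FGM}. The open sets $U(F)$ below are those of van der Lek \cite{vdL}. Bessis \cite{Bes} proves asphericity by recognising a complex from Garside theory, in the sense of \cite{Bst,CMW}, as the nerve of an open cover, and we follow this strategy. Our nerve is the flag complex of the thickening of $\cL$, as in \cite{HO,Hae}. The simplification comes from ordering the cosets themselves and building the cover from them, so that the group $N(A,J)$ never has to be computed.

\section{Background}\label{sec:background}

\subsection{Hyperplane arrangements}
For chambers $E,F$ of a finite real arrangement, let $\Sep(E,F)$ be the set of hyperplanes separating them. The \textbf{poset of chambers based at} $F$ is defined by
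\[
E\le_F E'\iff\Sep(F,E)\subseteq\Sep(F,E').
\]
A sequence $(F_0,\dots,F_k)$ of chambers is \textbf{geodesic} if $F_0\le_{F_0}F_1\le_{F_0}\dots\le_{F_0}F_k$, that is, if it changes side at most once with respect to each hyperplane. Consecutive terms need not be adjacent or distinct.

\subsection{Coxeter groups}
Write $\ell$ for the length function of $W$, and $H_t$ for the hyperplane of a reflection $t$. Let $C$ be the fundamental chamber. For $K\subseteq S$, let $C_K$ be the face of $C$ that is open in $\Theta_K$. We use the following facts; see \cite[Chapter 1]{Hum} and \cite[Chapters 2--4]{BB}.
\begin{enumerate}
\item[(W1)] The map $wW_K\mapsto wC_K$ is a bijection from the left cosets of standard parabolic subgroups to the faces of $\cH$, and a face determines $K$. The stabiliser of $wC_K$ is $wW_Kw^{-1}$, and the fixed space of this group is the span of $wC_K$.
\item[(W2)] Every left coset of $W_K$ has a unique shortest element $w$, and $\ell(wv)=\ell(w)+\ell(v)$ for all $v\in W_K$.
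\item[(W3)] We have $H_t\in\Sep(C,wC)$ if and only if $\ell(tw)<\ell(w)$. We have $uC\le_C wC$ if and only if $\ell(u)+\ell(u^{-1}w)=\ell(w)$.
\end{enumerate}
Let $\Cham(J)$ be the set of chambers of $\cH^J$. These are the faces of $\cH$ that span $\Theta_J$, so by (W1) they are the faces $wC_K$ with $wW_Kw^{-1}=W_J$. In particular, $N(W,J)$ acts freely on $\Cham(J)$.

\subsection{Artin--Tits groups}
The group $A$ is presented by generators $\sigma_s$, for $s\in S$, and the braid relations. (This agrees with the topological definition in \cite{GHLY}, by \cite{Bri}.) Let $A^+$ be the submonoid generated by the $\sigma_s$, and let $\lambda:A\to\ZZ$ be the homomorphism sending each $\sigma_s$ to $1$. The rule
\[
g\pre h\iff g^{-1}h\in A^+
\]
defines a partial order on $A$ which is invariant under left multiplication, and $\lambda$ is strictly increasing for it. Reading any reduced word for $w\in W$ in $A$ gives the \textbf{positive lift} $\sigma_w$; thus $\sigma_{uv}=\sigma_u\sigma_v$ when $\ell(uv)=\ell(u)+\ell(v)$. Let $\Delta_K$ be the positive lift of the longest element of $W_K$, and put $\Delta\coloneqq\Delta_S$. The following facts are due to Brieskorn and Saito \cite{BS} and to Deligne \cite{Del}; see also \cite[Section IX.1]{DDGKM}.
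\begin{enumerate}
\item[(A1)] The poset $(A,\pre)$ is a lattice.
\item[(A2)] The interval $[1,\Delta]$ consists of the elements $\sigma_w$, and $\sigma_u\pre\sigma_w$ if and only if $\ell(u)+\ell(u^{-1}w)=\ell(w)$.
\item[(A3)] Conjugation by $\Delta$ permutes the generators $\sigma_s$. Hence $g\mapsto g\Delta$ is an automorphism of the lattice.
\item[(A4)] Each $g\in A_K$ satisfies $\Delta_K^{-n}\pre g\pre\Delta_K^n$ for all large $n$, and $[1,\Delta_K^n]\subseteq A_K$ for all $n\ge0$.
\end{enumerate}
By (A4), the subgroup $A_K$ is the increasing union of the intervals $[\Delta_K^{-n},\Delta_K^n]=\Delta_K^{-n}[1,\Delta_K^{2n}]$. So every coset $gA_K$ is a \textbf{convex sublattice} of $A$: it is closed under $\wedge$ and $\vee$, and it contains every element lying between two of its elements.

\section{The lattice of cosets}\label{sec:lattice}
In this section we construct the lattice $\cL$ and compare it with $\Cham(J)$.

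\subsection{Basic construction}

\begin{Definition}
Let $\cL=\cL(J)$ be the set of cosets $c=gA_K$ with $K\subseteq S$ and $gA_Kg^{-1}=A_J$. For $c,d\in\cL$, write $c\le d$ if $g\pre h$ for some $g\in c$ and some $h\in d$.
\end{Definition}

Each $c\in\cL$ is also a right coset $A_Jg$, so $A_J$ acts transitively on it by left multiplication. Therefore, if $c\le d$, either one of the two elements $g,h$ can be prescribed arbitrarily. This shows that $\le$ is transitive. If $c\le d\le c$, then $g\pre h\pre g'$ for some $g,g'\in c$ and $h\in d$; convexity gives $h\in c$, so $c=d$. Thus $\cL$ is a poset. By (A3), the map $c\mapsto c\Delta$ is an automorphism of $\cL$, and clearly $c\le c\Delta$. By (A4) with $K=S$,
\begin{equation}\label{eq:cofinal}
\text{for all }c,d\in\cL\text{, we have }d\le c\Delta^n\text{ when }n\text{ is large.}
\end{equation}

To compute meets and joins we choose good representatives. Call $r\in A$ a \textbf{ribbon} if $r\pre\sigma_sr$ for all $s\in J$. In that case $r^{-1}\sigma_sr$ lies in $A^+$ and has $\lambda=1$, so it is a generator. Hence $r^{-1}A_Jr$ is a standard parabolic subgroup, and $A_Jr\in\cL$.

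\begin{Lemma}\label{lem:ribbons}
\begin{enumerate}
\item The ribbons form a sublattice of $A$, which contains $1$ and is stable under right multiplication by $\Delta^{\pm1}$.
\item If $c\in\cL$ meets $A^+$, then $c\cap A^+$ has a least element $m(c)$, and $m(c)$ is a ribbon.
\item Every $c\in\cL$ contains a ribbon.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Left multiplication by $\sigma_s$ and right multiplication by $\Delta$ are commuting lattice automorphisms. For example, if $r$ and $r'$ are ribbons and $s\in J$, then $r\wedge r'\pre\sigma_sr\wedge\sigma_sr'=\sigma_s(r\wedge r')$.

(2) The set $c\cap A^+$ is closed under meets, so an element $m$ of it that minimises $\lambda$ is its least element. For $s\in J$, the element $\sigma_sm$ also lies in $c\cap A^+$. Hence $m\pre\sigma_sm$.

(3) For large $n$ the coset $c\Delta^n$ meets $A^+$, and then $m(c\Delta^n)\Delta^{-n}$ is a ribbon in $c$.
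\end{proof}

\begin{Proposition}\label{prop:lattice}
The poset $\cL$ is a lattice. For ribbons $r$ and $r'$ we have
\[
A_Jr\wedge A_Jr'=A_J(r\wedge r'),\qquad A_Jr\vee A_Jr'=A_J(r\vee r').
\]
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:ribbons}(3) it suffices to prove the formulae. Since $r\wedge r'$ is a ribbon, $A_J(r\wedge r')$ belongs to $\cL$, and it is a lower bound for $A_Jr$ and $A_Jr'$. Given another lower bound $e$, choose $g,g'\in e$ with $g\pre r$ and $g'\pre r'$. Then $g\wedge g'\in e$ and $g\wedge g'\pre r\wedge r'$, so $e\le A_J(r\wedge r')$. Reversing all inequalities gives the formula for joins.
\end{proof}

\subsection{Intervals and chambers}
The image $\pi(c)$ of $c\in\cL$ is a coset with stabiliser $W_J$. So (W1) gives a map
\[
f:\cL\to\Cham(J),\qquad f(gA_K)\coloneqq\pi(g)C_K.
\]

\begin{Proposition}\label{prop:interval}
For every $c\in\cL$, the map $f$ restricts to an isomorphism of posets from $[c,c\Delta]$ onto $(\Cham(J),\le_{f(c)})$.
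\end{Proposition}
\begin{proof}
Write $c=gA_I$. Left multiplication by $g^{-1}$ is an isomorphism $\cL(J)\to\cL(I)$ commuting with $\Delta$, and under $f$ it corresponds to the linear map $\pi(g)^{-1}$, which carries $\cH^J$ to $\cH^I$. We may therefore assume that $c=A_J$, so that $f(c)=C_J$. For a chamber $F=wC_K\in\Cham(J)$, let $w_F$ be the shortest element of $wW_K=W_Jw$.

\emph{Step 1: $f$ maps the interval onto $\Cham(J)$.} Let $F=wC_K\in\Cham(J)$ and $s\in J$. Then $sw_F=w_Fv$ with $1\ne v\in W_K$. By (W2) we have $\ell(w_F)+\ell(v)=\ell(sw_F)\le\ell(w_F)+1$, so $\ell(v)=1$ and $\sigma_s\sigma_{w_F}=\sigma_{sw_F}=\sigma_{w_F}\sigma_v$. Thus $\sigma_{w_F}$ is a ribbon. The coset $A_J\sigma_{w_F}$ lies in $[A_J,A_J\Delta]$ by (A2), and $f$ sends it to $F$.

\emph{Step 2: if $d\in[A_J,A_J\Delta]$ and $F=f(d)$, then $m(d)=\sigma_{w_F}$.} The coset $d$ meets $A^+$ because $A_J\le d$. By Proposition \ref{prop:lattice}, the positive element $m(d)\wedge\Delta$ lies in $d\wedge A_J\Delta=d$. Hence $m(d)\pre\Delta$, and $m(d)=\sigma_w$ for some $w\in W$. Write $d=\sigma_wA_K$ and $w=w_Fv$ with $v\in W_K$. Then $\sigma_w=\sigma_{w_F}\sigma_v$ by (W2), so $\sigma_{w_F}\in d\cap A^+$. Minimality forces $v=1$.

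\emph{Step 3: comparing the orders.} Let $d,d'\in[A_J,A_J\Delta]$ have images $F,F'$. If $d\le d'$, then the positive element $m(d)\wedge m(d')$ lies in $d\wedge d'=d$, so $m(d)\pre m(d')$. The converse is clear. By Step 2, (A2) and (W3), we obtain
\[
d\le d'\iff\Sep(C,w_FC)\subseteq\Sep(C,w_{F'}C).
\]
If $H_t$ contains $\Theta_J$, then $t\in W_J$, so $\ell(tw_F)>\ell(w_F)$ and $H_t\notin\Sep(C,w_FC)$. Any other $H\in\cH$ is disjoint from the faces $C_J\subseteq\overline{C}$ and $F\subseteq w_F\overline{C}$, so it separates $C$ from $w_FC$ exactly when it separates $C_J$ from $F$. Thus $\Sep(C,w_FC)$ is the set of $H\in\cH$ with $H\cap\Theta_J\in\Sep(C_J,F)$, and likewise for $F'$. We conclude that $d\le d'$ if and only if $F\le_{C_J}F'$. In particular, $f$ is injective on the interval.
\end{proof}

We restate this as a lifting property. A \textbf{lift} of a sequence $(F_0,\dots,F_k)$ in $\Cham(J)$ is a sequence $(c_0,\dots,c_k)$ in $\cL$ such that $f(c_j)=F_j$ for all $j$ and
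\[
c_0\le c_1\le\dots\le c_k\le c_0\Delta.
\]
Any subsequence of a lift is a lift of the corresponding subsequence of chambers.

\begin{Corollary}\label{cor:lift}
A sequence of chambers that has a lift is geodesic. Conversely, if $(F_0,\dots,F_k)$ is geodesic and $f(c)=F_j$, then there is exactly one lift with $c_j=c$.
\end{Corollary}
\begin{proof}
The first claim, and the second for $j=0$, are immediate from Proposition \ref{prop:interval}. In general, a lift with $c_j=c$ must have $c_0\in[c\Delta^{-1},c]$, and this interval contains exactly one element $c_0$ with $f(c_0)=F_0$. The unique lift starting at this $c_0$ does have $c_j=c$, since $c_j$ and $c$ both lie in $[c_0,c_0\Delta]$ and have image $F_j$.
\end{proof}

\subsection{The normaliser action}
Left multiplication by $\Norm_A(A_J)$ preserves $\cL$, and $A_J$ acts trivially. So $N(A,J)$ acts on $\cL$ by automorphisms commuting with $\Delta$, and $f(\gamma c)=\opi(\gamma)f(c)$ for $\gamma\in N(A,J)$.

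\begin{Lemma}\label{lem:action}
Let $c,d\in\cL$ and $\nu\in N(W,J)$ satisfy $f(d)=\nu f(c)$. Then there is a unique $\gamma\in N(A,J)$ with $\gamma c=d$, and $\opi(\gamma)=\nu$. In particular, $\opi$ is onto.
\end{Lemma}
\begin{proof}
By (W1) we can write $c=gA_K$ and $d=hA_K$ with the same $K$. Then $hg^{-1}$ normalises $A_J$ and sends $c$ to $d$. Uniqueness holds because the stabiliser of $c$ in $A$ is $A_J$. We have $\opi(\gamma)=\nu$ because $N(W,J)$ acts freely on $\Cham(J)$. The last claim follows since $f$ is onto.
\end{proof}

\section{The universal cover}\label{sec:cover}
We now build a contractible covering space of $\X$ out of $\cL$, and deduce Theorem \ref{thm:main}.

\subsection{An open cover of the complement}
For $z=x+iy\in\X$, no hyperplane of $\cH^J$ contains both $x$ and $y$. So there are chambers $z^+,z^-\in\Cham(J)$ with $\pm x+\varepsilon y\in z^\pm$ for all small $\varepsilon>0$. An element of $N(W,J)$ fixing $z$ also fixes $z^+$, which confirms that $N(W,J)$ acts freely on $\X$. For $E,F\in\Cham(J)$, put
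\[
U(E,F)\coloneqq\{z\in\X\mid(z^+,E,F,z^-)\text{ is geodesic}\},\qquad U(F)\coloneqq U(F,F).
\]
The sets $U(F)$ cover $\X$, since $z\in U(z^+)$.

\begin{Lemma}\label{lem:open}
Each $U(E,F)$ is open, non-empty and contractible.
\end{Lemma}
\begin{proof}
For $H\in\cH^J$, choose a linear form $\alpha_H$ with kernel $H$ which is positive on $E$. If $x\notin H$, then $z^+$ lies on the same side of $H$ as $x$, and $z^-$ lies on the other. If $x\in H$, then both lie on the same side as $y$. Hence $U(E,F)$ is the set of $x+iy\in\Theta_J\otimes\CC$ such that
\[
\begin{cases}
\alpha_H(x)>0&\text{for }H\in\Sep(E,F),\\
\alpha_H(x)\ne0\ \text{ or }\ \alpha_H(y)>0&\text{for }H\in\cH^J\setminus\Sep(E,F).
\end{cases}
\]
These conditions are open. Fix $p\in E$. Moving $y$ to $p$ along a line segment preserves them, so $U(E,F)$ deformation retracts onto $\{x+ip\mid\alpha_H(x)>0\text{ for }H\in\Sep(E,F)\}$. This set is convex and contains $p+ip$.
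\end{proof}

\subsection{Construction of the covering space}

\begin{Definition}
Set
\[
\tX\coloneqq\{(z,a,b)\in\X\times\cL\times\cL\mid(a,b)\text{ is a lift of }(z^+,z^-)\},
\]
and let $q:\tX\to\X$ be the first projection. For $c\in\cL$, put $\tU(c)\coloneqq\{(z,a,b)\in\tX\mid a\le c\le b\}$. Let $\cN$ be the simplicial complex whose simplices are the finite non-empty sets $T\subseteq\cL$ such that $c\le d\Delta$ for all $c,d\in T$.
\end{Definition}

\begin{Proposition}\label{prop:covering}
There is a topology on $\tX$ for which $q$ is a covering map and the sets $\tU(c)$ form an open cover. The nerve of this cover is $\cN$, and its non-empty finite intersections are contractible.
\end{Proposition}
\begin{proof}
Let $T\subseteq\cL$ be finite and non-empty, with meet $u$ and join $v$. Then $T$ is a simplex of $\cN$ if and only if $v\le u\Delta$. Moreover,
\[
\tU(T)\coloneqq\bigcap_{c\in T}\tU(c)=\{(z,a,b)\mid(a,u,v,b)\text{ is a lift of }(z^+,f(u),f(v),z^-)\}.
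\]
If this set is non-empty, then $v\le b\le a\Delta\le u\Delta$. Conversely, suppose that $v\le u\Delta$. By Corollary \ref{cor:lift}, the sequence $(z^+,f(u),f(v),z^-)$ has a lift with second term $u$ exactly when $z\in U(f(u),f(v))$. This lift is unique, and its third term is $v$, because $(u,v)$ is the only lift of $(f(u),f(v))$ starting at $u$. Therefore
\begin{equation}\label{eq:chart}
q:\tU(T)\to U(f(u),f(v))\quad\text{is a bijection for every simplex }T\text{ of }\cN.
\end{equation}

In particular, we have bijections $q:\tU(c)\to U(f(c))$, and each overlap $\tU(c)\cap\tU(d)$ has open image by Lemma \ref{lem:open}. The sets $\tU(c)$ cover $\tX$, since $(z,a,b)\in\tU(a)$. So there is a unique topology on $\tX$ in which they are open and these bijections are homeomorphisms. The claims about the nerve and the intersections now follow from \eqref{eq:chart} and Lemma \ref{lem:open}.

Finally, let $(z,a,b)\in\tX$ with $z\in U(F)$, so that $F\le_{z^+}z^-$. By Proposition \ref{prop:interval} applied to $a$, exactly one $c\in f^{-1}(F)$ satisfies $a\le c\le b$. Hence $q^{-1}(U(F))$ is the disjoint union of the sets $\tU(c)$ with $f(c)=F$, and $q$ is a covering map.
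\end{proof}

\begin{Proposition}\label{prop:contractible}
The space $\tX$ is contractible.
\end{Proposition}
\begin{proof}
The nerve theorem \cite[Corollary 4G.3]{Hat} says that a paracompact space is homotopy equivalent to the nerve of any open cover whose non-empty finite intersections are contractible. As $\cL$ is countable, $\tX$ is a second countable Hausdorff manifold, hence paracompact. So $\tX\simeq\cN$. By Whitehead's theorem, it suffices to show that the inclusion of each non-empty finite subcomplex $Y\subseteq\cN$ is null-homotopic.

Let $e$ be the meet of the vertices of $Y$, and for $k\ge0$ define
\[
\rho_k(c)\coloneqq c\wedge e\Delta^k.
\]
If $c,d$ belong to a simplex $T$ of $Y$ and $l,l'\in\{k,k+1\}$, then
\[
\rho_l(c)=c\wedge e\Delta^l\le d\Delta\wedge e\Delta^{l'+1}=\rho_{l'}(d)\Delta.
\]
So $\rho_k(T)\cup\rho_{k+1}(T)$ is a simplex of $\cN$. It follows that $\rho_k$ and $\rho_{k+1}$ are simplicial maps $Y\to\cN$, joined by a straight-line homotopy. Now $\rho_0$ is constant, and by \eqref{eq:cofinal} the map $\rho_n$ is the inclusion for large $n$.
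\end{proof}

\subsection{Normaliser quotients and fundamental groups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\X\to\X/N(W,J)$ is a finite covering, so its composite with $q$ is a covering. By Proposition \ref{prop:contractible}, $\tX$ is the universal cover of both $\X$ and $\X/N(W,J)$, and both spaces are aspherical.

Let $N(A,J)$ act on $\tX$ by
\[
\gamma\cdot(z,a,b)\coloneqq(\opi(\gamma)z,\gamma a,\gamma b).
\]
Each $\gamma$ maps $\tU(c)$ homeomorphically onto $\tU(\gamma c)$, so it is a deck transformation of $\tX\to\X/N(W,J)$. Take two points $(z,a,b)$ and $(\nu z,a',b')$ in one fibre of this covering, where $\nu\in N(W,J)$. Then $f(a')=\nu f(a)$. By Lemma \ref{lem:action}, there is a unique $\gamma$ with $\gamma a=a'$, and it satisfies $\opi(\gamma)=\nu$. Uniqueness of lifts gives $\gamma b=b'$. Thus $N(A,J)$ acts simply transitively on the fibres, and it is the full deck transformation group.

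Choose $\tilde z_0\in q^{-1}(z_0)$. We obtain an isomorphism
\[
\pi_1(\X/N(W,J),z_0)\xrightarrow{\ \sim\ }N(A,J),
\]
sending a loop to the element $\gamma$ such that the lifted path from $\tilde z_0$ ends at $\gamma\cdot\tilde z_0$. The image of that path under $q$ runs from $z_0$ to $\opi(\gamma)z_0$. Hence the isomorphism commutes with the two projections onto $N(W,J)$, and it restricts to an isomorphism $\pi_1(\X,z_0)\cong N(P,J)$ between their kernels.
\end{proof}

\begin{Remark}
The proof also provides a finite classifying space, as \cite{GHLY} does by way of the Salvetti complex. An element of $N(A,J)$ that stabilises a simplex $T$ of $\cN$ fixes its meet $u$, and so is trivial. Moreover, $T$ lies in the finite set $[u,u\Delta]$, and there are finitely many orbits in $\cL$ by Lemma \ref{lem:action}. So $\cN/N(A,J)$ is a finite $K(\pi,1)$ complex for $N(A,J)$.
\end{Remark}

\begin{Example}
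Suppose that $S\setminus J$ has one element. Then $\Theta_J$ is a line, $\X\cong\CC^\times$, and each interval $[c,c\Delta]$ has two elements. The edges of the connected complex $\cN$ are the pairs $\{c,c\Delta\}$, so $\cL=\{A_J\Delta^n\mid n\in\ZZ\}$ and $\cN$ is a line. The two sets $U(F)$ are slit planes, and $\tX$ is the Riemann surface of the logarithm, glued from these in the usual way. The group $N(A,J)$ is infinite cyclic. It is generated by the class of $\Delta$ if $\Delta$ normalises $A_J$, and by the class of $\Delta^2$ otherwise.
\end{Example}

\begin{thebibliography}{DDGKM}

\bibitem[AW]{AW} J. August and M. Wemyss, \emph{Stability conditions for contraction algebras}, Forum Math. Sigma \textbf{10} (2022); arXiv:1907.12756.

\bibitem[Bes]{Bes} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem[Bst]{Bst} M. Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. \textbf{3} (1999), 269--302.

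\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[Bri]{Bri} E. Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. \textbf{12} (1971), 57--61.

\bibitem[BS]{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem[BH]{BH} B. Brink and R. B. Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. \textbf{136} (1999), 323--351.

\bibitem[CMW]{CMW} R. Charney, J. Meier and K. Whittlesey, \emph{Bestvina's normal form complex and the homology of Garside groups}, Geom. Dedicata \textbf{105} (2004), 171--188.

\bibitem[Cum]{Cum} M. Cumplido, \emph{On the minimal positive standardizer of a parabolic subgroup of an Artin--Tits group}, J. Algebraic Combin. \textbf{49} (2019); arXiv:1708.09310.

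\bibitem[DH]{DH} M. W. Davis and J. Huang, \emph{Bordifications of hyperplane arrangements and their curve complexes}, J. Topol. \textbf{14} (2021); arXiv:2003.13553.

\bibitem[DDGKM]{DDGKM} P. Dehornoy, F. Digne, E. Godelle, D. Krammer and J. Michel, \emph{Foundations of Garside theory}, EMS Tracts in Mathematics 22, 2015.

\bibitem[Del]{Del} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Parabolic Deligne--Lusztig varieties}, Adv. Math. \textbf{257} (2014), 136--218.

\bibitem[FGM]{FGM} N. Franco and J. Gonz\'alez-Meneses, \emph{Conjugacy problem for braid groups and Garside groups}, J. Algebra \textbf{266} (2003), 112--132.

\bibitem[GHLY]{GHLY} O. Garnier, E. Heng, A. Licata and O. Yacobi, \emph{Normalisers of parabolic subgroups of Artin--Tits groups and Tits cone intersections}, arXiv:2509.21915.

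\bibitem[God1]{God1} E. Godelle, \emph{Normalisateur et groupe d'Artin de type sph\'erique}, J. Algebra \textbf{269} (2003), 263--274.

\bibitem[God2]{God2} E. Godelle, \emph{Parabolic subgroups of Garside groups II: ribbons}, J. Pure Appl. Algebra \textbf{214} (2010), 2044--2062.

\bibitem[Hae]{Hae} T. Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, arXiv:2109.07891.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HO]{HO} J. Huang and D. Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. \textbf{225} (2021), 395--426.

\bibitem[Hum]{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[IW]{IW} O. Iyama and M. Wemyss, \emph{Tits cone intersections and applications}, preprint.

\bibitem[Par]{Par} L. Paris, \emph{Parabolic subgroups of Artin groups}, J. Algebra \textbf{196} (1997), 369--399.

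\bibitem[vdL]{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\end{thebibliography}

\end{document}
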